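\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\M{{\mathcal M}_f^+}
\newcommand\C{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\esp[1]{{\mathbf E}\left[#1\right]}
\newcommand\pr[1]{{\mathbf P}\left[#1\right]}
\newcommand\cro[1]{\langle #1\rangle}
\newcommand\nor[1]{\lVert #1\rVert}
\newcommand\toP{\overset{\mathbf P}{\longrightarrow}}

\newtheorem{hypo}{Hypothesis}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[A short proof of the EDF fluid limit]{A short proof of the fluid limit of an EDF queue with impatient customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Decreusefond and Moyal on the
measure-valued fluid limit of an Earliest Deadline First queue with impatient
customers. One pathwise inequality reduces the theorem to the law of large
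numbers for a marked Poisson process. No generator, martingale, tightness
criterion or transport equation is needed. For deterministic time credits, a
counting argument then verifies the assumptions of the theorem and gives the
limits of the numbers of waiting and lost customers.
\end{abstract}
\maketitle

\section{Introduction}

A voice packet that is delivered late is useless, and a caller who waits too
long hangs up. Such systems are modeled by queues in which every customer
brings a \emph{time credit}, and is lost if it runs out before his service
starts. Under the Earliest Deadline First (EDF) discipline, the server always
picks the waiting customer with the least credit left. To follow this queue one
has to record all the residual credits, and so its state is a point measure,
called the \emph{profile}. Measure-valued descriptions of EDF queues go back to
Doytchinov, Lehoczky and Shreve \cite{DLS}, who studied heavy traffic when late
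customers are kept.

Decreusefond and Moyal \cite[Theorem 3]{DM} found the fluid limit of the
profile for Poisson arrivals, exponential services and general credits. They
assume that the buffer does not empty and that the smallest positive credit has
a continuous deterministic limit. Their proof establishes a Feller property,
derives martingales from the generator, checks Jakubowski's tightness
criterion, and identifies the limit points by solving a transport equation in
the space of tempered distributions. A further series of martingale estimates
verifies the two assumptions for deterministic credits
\cite[Proposition 2 and Theorem 4]{DM}.

Later work determines the limit without assuming that the smallest credit
converges. Atar, Biswas and Kaspi \cite{ABK} do so for general arrivals and
services through a Skorokhod problem with a moving barrier, under conditions
which exclude deterministic credits and atoms in the initial fluid profile.
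Atar, Biswas, Kaspi and Ramanan \cite{ABKR} allow time-varying rates, and for
this purpose develop a Skorokhod map on measure-valued paths. These papers
solve a harder problem, and their proofs are accordingly long. Our aim is only
to prove the theorems of \cite{DM}, at full strength, by elementary means.

Label each customer by his deadline, which does not move, instead of his
residual credit. The profile is then the initial measure, plus the deadlines of
those who have arrived, minus the deadlines of those who have entered service.
Only the last term depends on the state of the queue, and it does so through
the smallest credit. We replace that credit by its deterministic limit
\emph{before} computing any expectation. In the bounded Lipschitz norm, the
cost of this replacement is bounded path by path. What remains is two sums over
Poisson processes, and the same computation of a mean and a variance handles
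both.

The ingredients are known. Labeling by deadlines and the resulting balance
relation are used in \cite{ABKR}. Writing the state as a sum over customers is
usual, see \cite{GPW,JP}, and \cite{ABK} already works with an explicit formula
in place of the transport equation. Lemma \ref{lem:lln} is an easy variant of
laws of large numbers found in \cite{GPW,JP,ABK}, and its last step is that of
the Glivenko--Cantelli theorem. For deterministic credits we look back to the
last loss. This is the classical way of deriving Skorokhod's reflection
formula, whose link with the losses of this queue is made in \cite{ABK}. What
we add is the way these ingredients are combined, namely inequality
\eqref{eq:main} and the proof of Proposition \ref{pro:det}.

Section \ref{sec:prelim} lists the three textbook facts that we use, and
Section \ref{sec:lln} proves the law of large numbers. The queue is described
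in Section \ref{sec:profile} and the fluid limit theorem is proved in Section
\ref{sec:fluid}. Section \ref{sec:appl} treats the two applications considered
in \cite{DM}.

\section{Preliminaries}
\label{sec:prelim}

Let $\C_b$ be the space of bounded continuous functions on $\R$, and $\M$ the
space of finite positive measures on $\R$ with the weak topology. For a finite
signed measure $m$, write $\cro{m,f}=\int f\,dm$, let $\theta_tm$ be the image
of $m$ under $x\mapsto x-t$, and define the bounded Lipschitz norm
\[
\nor{m}:=\sup\bigl\{|\cro{m,f}|\;:\;|f|\le1,\ f\text{ is $1$-Lipschitz}\bigr\}.
\]
It is immediate from the definition that
\begin{equation}
\label{eq:norm}
\nor{\theta_tm}=\nor{m},\qquad
\nor{\delta_x-\delta_y}\le|x-y|,\qquad
\nor{m}=m(\R)\ \text{ if }m\ge0 .
\end{equation}
The arrows $\Rightarrow$ and $\toP$ denote convergence in distribution and in
probability as $n\to\infty$. For a Polish space $E$, $\D([0,T],E)$ is the
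Skorokhod space and $\C([0,T],E)$ its subset of continuous paths. We rely on
the following facts.

\begin{itemize}
\item[(F1)] On $\M$, the norm $\nor{\cdot}$ induces the weak topology
\cite[Theorem 8.3.2]{Bog}. Hence, if $m^n$ are random elements of $\M$,
$m\in\M$ is deterministic, and $\cro{m^n,f}\toP\cro{m,f}$ for each $f\in\C_b$,
then $\nor{m^n-m}\toP0$. Indeed, each ball around $m$ contains a neighborhood
of $m$ defined by finitely many such $f$.

\item[(F2)] Processes converge in distribution in $\D([0,T],E)$ to a
deterministic continuous path if and only if their uniform distance to this
path on $[0,T]$ tends to $0$ in probability. If this holds for all $T$, they
converge in $\D([0,\infty),E)$. See \cite[Chapter 3]{EK}.

\item[(F3)] (Campbell's formulas \cite[Sections 3.2 and 5.2]{Kin}.) Let $(s_i)$
be a Poisson process of rate $a$ on $(0,\infty)$, and let $(Y_i)$ be i.i.d.\
copies of $Y$, independent of $(s_i)$. For bounded Borel $g$, the sum
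$\sum_{s_i\le t}g(s_i,Y_i)$ has mean $a\int_0^t\esp{g(s,Y)}ds$ and variance
$a\int_0^t\esp{g(s,Y)^2}ds$.
\end{itemize}

\section{A law of large numbers}
\label{sec:lln}

\begin{lemma}
\label{lem:lln}
Let $h:[0,T]\to\R$ be continuous, let $c^n\to c\in[0,\infty)$, and let
$Y^n\Rightarrow Y$ be real random variables. For each $n$, let $(s_i^n)$ be a
Poisson process of rate $nc^n$, independently marked by i.i.d.\ copies
$(Y_i^n)$ of $Y^n$. Define elements of $\M$ by
\[
Z^n_t:=\frac1n\sum_{s^n_i\le t}\delta_{h(s^n_i)+Y^n_i},\qquad
\cro{Z_t,f}:=c\int_0^t\esp{f(h(s)+Y)}ds .
\]
Then $\sup_{t\le T}\nor{Z^n_t-Z_t}\toP0$.
\end{lemma}

\begin{proof}
Fix $t$ and $f\in\C_b$. By (F3), $\cro{Z^n_t,f}$ has variance at most
$c^nt\,(\sup f^2)/n$. Its mean is $c^n\int_0^t\esp{f(h(s)+Y^n)}ds$, which tends
to $\cro{Z_t,f}$ by dominated convergence. By Chebyshev's inequality and (F1),
$e_n(t):=\nor{Z^n_t-Z_t}\toP0$.

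The increments of $Z^n$ and $Z$ are positive measures, so their norms are their
masses. For $u\le t\le v$, this gives $\nor{Z_t-Z_u}\le c(v-u)$ and
\[
\nor{Z^n_t-Z^n_u}\le\nor{Z^n_v-Z^n_u}\le e_n(u)+e_n(v)+c(v-u).
\]
Thus $e_n(t)\le2e_n(u)+e_n(v)+2c(v-u)$, and for every integer $J\ge1$,
\[
\sup_{t\le T}e_n(t)\le3\max_{0\le j\le J}e_n(jT/J)+2cT/J .
\]
Let $n\to\infty$, then $J\to\infty$.
\end{proof}

\section{The profile process}
\label{sec:profile}

We consider the sequence of M/M/1/1+GI-EDF queues of \cite{DM}. The $n$-th
queue has Poisson arrivals of rate $\lambda^n$, exponential service durations
of rate $\mu^n$, and i.i.d.\ time credits distributed as $D^n\ge0$. These three
inputs and the initial content of the buffer are independent. The
\emph{deadline} of a customer is his arrival time plus his credit, and his
\emph{residual credit} at time $t$ is his deadline minus $t$. A customer still
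waiting at his deadline is lost. The single server never idles while someone
waits, never interrupts a service, and always selects a waiting customer with
the earliest deadline.

The profile $\nu^n_t$ has a unit atom at the residual credit of each customer
who is waiting at time $t$ or has been lost by then. The former lie in
$(0,\infty)$ and the latter in $(-\infty,0]$. The initial profile $\nu^n_0$ is
a finite point measure on $(0,\infty)$. The normalized profile is
\[
\bar\nu^n_t(B):=\frac1n\,\nu^n_{nt}(nB),\qquad B\subset\R\text{ Borel}.
\]
Let $\bar\tau^n_0:=\inf\{t\ge0:\bar\nu^n_t((0,\infty))=0\}$ be the first time
at which the buffer is empty. Let $r^n_t$ be the position of the smallest
positive atom of $\bar\nu^n_t$, written $t_1(\bar\nu^n_t)$ in \cite{DM}. When
the buffer is empty we set $r^n_t=0$; this choice plays no role.

From now on, times and credits are measured in units of $n$, and each customer
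has mass $1/n$. We omit the index $n$ from the following variables. The arrival
times $T_1<T_2<\cdots$ form a Poisson process of rate $n\lambda^n$, and the
credits $D_i$ are distributed as $D^n/n$. Since EDF does not look at service
durations, we may draw them in the order in which the services take place,
starting with the one in progress at time $0$. Their partial sums
$U_1<U_2<\cdots$ form a Poisson process of rate $n\mu^n$, independent of the
arrivals, the credits and $\nu^n_0$. In particular, almost surely no $U_k$
equals an arrival time or a deadline. We discard the exceptional null set.

\begin{lemma}
\label{lem:balance}
For all $t<\bar\tau^n_0$,
\[
\bar\nu^n_t=\theta_t\Bigl(\bar\nu^n_0+\frac1n\sum_{T_i\le t}\delta_{T_i+D_i}
-\frac1n\sum_{U_k\le t}\delta_{U_k+r^n_{U_k-}}\Bigr).
\]
\end{lemma}

\begin{proof}
The buffer is not empty on $[0,t]$, so customers pass from the buffer to the
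server exactly at the times $U_k\le t$. The one selected at $U_k$ has residual
credit $r^n_{U_k-}$, hence deadline $U_k+r^n_{U_k-}$. The measure in
parentheses therefore records the deadlines of the customers who have come and
have not entered service, that is, who are waiting or lost. The shift
$\theta_t$ turns deadlines into residual credits.
\end{proof}

\section{Fluid limit}
\label{sec:fluid}

\begin{hypo}
\label{hyp:gen}
The rates $\lambda^n$ and $\mu^n$ have finite limits $\lambda$ and $\mu$. There
is a real random variable $\bar D$ with $D^n/n\Rightarrow\bar D$. There is a
deterministic $\bar\nu^*_0\in\M$ with
$\cro{\bar\nu^n_0,f}\toP\cro{\bar\nu^*_0,f}$ for all $f\in\C_b$.
\end{hypo}

This is a part of Hypothesis 1 of \cite{DM}. The other conditions made there,
such as $\lambda>\mu$ and the convergence of $\esp{D^n/n}$, will not be needed.
The next statement thus contains \cite[Theorem 3]{DM}.

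\begin{theorem}[Fluid limit for general credits]
\label{thm:main}
Suppose that Hypothesis \ref{hyp:gen} holds. Let $T>0$, and suppose that for
some deterministic continuous function $\bar r$,
\begin{equation}
\label{eq:assume}
\pr{\bar\tau^n_0\le T}\to0
\qquad\text{and}\qquad
r^n\Rightarrow\bar r\ \text{ in }\D([0,T],\R).
\end{equation}
Then the formula
\begin{equation}
\label{eq:limit}
\cro{\bar\nu^*_t,f}=\cro{\bar\nu^*_0,f(\cdot-t)}
-\mu\int_0^tf(\bar r_s+s-t)\,ds+\lambda\int_0^t\esp{f(\bar D+s-t)}ds,
\end{equation}
for bounded Borel $f$, defines an element $\bar\nu^*$ of $\C([0,T],\M)$, and
$\bar\nu^n\Rightarrow\bar\nu^*$ in $\D([0,T],\M)$.
\end{theorem}

\begin{proof}
Define
\begin{align*}
A^n_t&:=\frac1n\sum_{T_i\le t}\delta_{T_i+D_i},&
\cro{A_t,f}&:=\lambda\int_0^t\esp{f(s+\bar D)}ds,\\
B^n_t&:=\frac1n\sum_{U_k\le t}\delta_{U_k+\bar r_{U_k}},&
\cro{B_t,f}&:=\mu\int_0^tf(s+\bar r_s)\,ds .
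\end{align*}
Formula \eqref{eq:limit} says that $\bar\nu^*_t$ is the signed measure
$\theta_t(\bar\nu^*_0+A_t-B_t)$.

Put $\varepsilon_n:=\sup_{t\le T}|r^n_t-\bar r_t|$. Since $\bar r$ is
continuous, $|r^n_{U_k-}-\bar r_{U_k}|\le\varepsilon_n$ whenever $U_k\le T$. So
$B^n_t$ is obtained from the last sum in Lemma \ref{lem:balance} by moving each
atom a distance at most $\varepsilon_n$. By \eqref{eq:norm}, on the event
$\{\bar\tau^n_0>T\}$ and for all $t\le T$,
\begin{equation}
\label{eq:main}
\nor{\bar\nu^n_t-\bar\nu^*_t}\le
\nor{\bar\nu^n_0-\bar\nu^*_0}+\nor{A^n_t-A_t}+\nor{B^n_t-B_t}
+\varepsilon_n\,B^n_T(\R).
\end{equation}
Each term on the right tends to $0$ in probability, uniformly in $t\le T$. For
the first, this is (F1). For the second, it is Lemma \ref{lem:lln} with
$h(s)=s$ and $Y^n=D^n/n$. For the third, it is Lemma \ref{lem:lln} with
$h(s)=s+\bar r_s$ and $Y^n=0$. This also gives $B^n_T(\R)\toP\mu T$, which
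settles the fourth, because $\varepsilon_n\toP0$ by (F2). As
$\pr{\bar\tau^n_0>T}\to1$, we obtain
\[
\sup_{t\le T}\nor{\bar\nu^n_t-\bar\nu^*_t}\toP0 .
\]
In particular, for bounded Lipschitz $f\ge0$, the number $\cro{\bar\nu^*_t,f}$
is a limit in probability of non-negative variables, so $\bar\nu^*_t\in\M$. For
$f\in\C_b$, \eqref{eq:limit} is continuous in $t$ by dominated convergence.
Hence $\bar\nu^*\in\C([0,T],\M)$, and (F2) completes the proof.
\end{proof}

\section{Applications}
\label{sec:appl}

\subsection*{The M/M/1/1+D-EDF queue}

We now verify \eqref{eq:assume} for deterministic credits, under Hypothesis 2
of \cite{DM}. In the original units it reads as follows.

\begin{hypo}
\label{hyp:det}
At time $0$ one customer enters service and $\nu^n_0=n\delta_{nd}$, where
$d>0$. The credit $D^n$ is a constant, and $d_n:=D^n/n\to d$. Finally,
$\lambda^n\to\lambda$ and $\mu^n\to\mu$, where $1/d<\mu<\lambda$.
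\end{hypo}

Let $\bar Q^n_t:=\bar\nu^n_t((0,\infty))$ and
$\bar P^n_t:=\bar\nu^n_t((-\infty,0])$ be the masses of waiting and lost
customers, and set
\begin{equation}
\label{eq:rdet}
\ell_t:=1+\lambda(t-d)-\mu t,\qquad
\bar r_t:=\Bigl(d-t+\frac{(\mu t-1)^+}{\lambda}\Bigr)^+ .
\end{equation}
This $\bar r$ is the function that appears in \cite[Proposition 2]{DM}.

\begin{proposition}
\label{pro:det}
Under Hypothesis \ref{hyp:det}, for every $T>0$ we have
$\pr{\bar\tau^n_0\le T}\to0$ and, uniformly in $t\le T$,
\[
\bar P^n_t\toP\ell_t^+,\qquad
\bar Q^n_t\toP\bigl(1+(\lambda-\mu)t\bigr)\wedge\lambda d,\qquad
r^n_t\toP\bar r_t .
\]
\end{proposition}

\begin{proof}
Take $n$ so large that $0<d_n\le d+1$, and let $T':=T+d+1$. We write $o(1)$ for
a term whose absolute value is bounded, uniformly in the variables $s,t,x$
below, by a random variable that tends to $0$ in probability. Let
$N_t:=\frac1n\#\{i:T_i\le t\}$ and $S_t:=\frac1n\#\{k:U_k\le t\}$. Taking total
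masses in Lemma \ref{lem:lln} gives $N_t=\lambda t+o(1)$ and $S_t=\mu t+o(1)$
on $[0,T']$. Let $G(x)$ be the mass of the customers, initially waiting or
arriving at any time, whose deadline is at most $x$. Then
\begin{equation}
\label{eq:G}
G(x)=1+N_{(x-d_n)^+}=1+\lambda(x-d)+o(1),\qquad d\le x\le T'.
\end{equation}

From now on $t\le T\wedge\bar\tau^n_0$, so that the mass which has left the
buffer by time $t$ is $K_t:=S_t+\bar P^n_t$. If a customer with deadline $x$ is
waiting at time $t$, or is lost exactly at time $t$, then
\begin{equation}
\label{eq:order}
K_t\le G(x\vee d).
\end{equation}
Indeed, anyone whose deadline exceeds $x\vee d$ arrives after this customer and
has lower priority, so has been neither selected nor lost by time $t$. Also,
every deadline $x$ is at least $d\wedge d_n$, so $x\vee d=x+o(1)$.

\emph{Lost customers.} The function $\ell$ is increasing, and
$\ell_d=1-\mu d<0$. So if $\ell_t>0$, then $t>d$. In that case, since everyone
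with deadline at most $t$ has left the buffer,
$\bar P^n_t\ge G(t)-S_t=\ell_t+o(1)$. In the other direction, if
$\bar P^n_t>0$, let $s\le t$ be the time of the last loss. By \eqref{eq:order}
and \eqref{eq:G},
\[
\bar P^n_t=\bar P^n_s\le G(s\vee d)-S_s=\ell_s+o(1)\le\ell_t+o(1).
\]
Together these bounds give $\bar P^n_t=\ell_t^++o(1)$, and therefore
\begin{equation}
\label{eq:K}
K_t=\max\bigl\{\mu t,\ 1+\lambda(t-d)\bigr\}+o(1).
\end{equation}

\emph{Waiting customers.} By \eqref{eq:K},
\[
\bar Q^n_t=1+N_t-K_t=\min\bigl\{1+(\lambda-\mu)t,\ \lambda d\bigr\}+o(1).
\]
The minimum is at least $1$, whereas $\bar Q^n$ vanishes at $\bar\tau^n_0$.
Taking $t=T\wedge\bar\tau^n_0$ shows that $\pr{\bar\tau^n_0\le T}\to0$.

\emph{The smallest credit.} On $\{\bar\tau^n_0>T\}$, let $x:=t+r^n_t\le T'$ be
the earliest deadline in the buffer. If $x>d$, a single customer has this
deadline, and all those with smaller deadlines came before him and have left
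the buffer. With \eqref{eq:order}, this gives $G(x)-1/n\le K_t\le G(x)$, so
$K_t=1+\lambda(x-d)+o(1)$. If $x\le d$, then $x=d+o(1)$ and
$K_t\le G(d)=1+o(1)$. In both cases $x=d+(K_t-1)^+/\lambda+o(1)$, and
\eqref{eq:K} yields
\[
t+r^n_t=\max\Bigl\{d,\ d+\frac{\mu t-1}{\lambda},\ t\Bigr\}+o(1)
=t+\bar r_t+o(1).\qedhere
\]
\end{proof}

We recover \cite[Theorem 4]{DM}.

\begin{theorem}[Fluid limit for deterministic credits]
Under Hypothesis \ref{hyp:det}, $\bar\nu^n\Rightarrow\bar\nu^*$ in
$\D([0,\infty),\M)$, where, for bounded Borel $f$ and with $\bar r$ as in
\eqref{eq:rdet},
\[
\cro{\bar\nu^*_t,f}=f(d-t)-\mu\int_0^tf(\bar r_s+s-t)\,ds
+\lambda\int_0^tf(d-s)\,ds .
\]
\end{theorem}

\begin{proof}
Hypothesis \ref{hyp:gen} holds with $\bar D=d$ and $\bar\nu^*_0=\delta_d$.
Proposition \ref{pro:det} gives \eqref{eq:assume} for every $T$. Apply Theorem
\ref{thm:main} and (F2).
\end{proof}

\subsection*{The M/GI/$\infty$ queue}

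Consider infinitely many servers, Poisson arrivals of rate
$\lambda^n\to\lambda$, and i.i.d.\ service durations distributed as $\alpha^n$,
where $\alpha^n/n\Rightarrow\alpha$. Initially there are $n$ customers, with
independent durations of the same law. The profile has an atom for each
customer who has come, placed at his departure time minus the current time.

No atom is ever removed, so $\bar\nu^n_t=\theta_t(\bar\nu^n_0+A^n_t)$ for all
$t$, where $A^n$ is defined as above with $D^n=\alpha^n$. For $f\in\C_b$, the
variable $\cro{\bar\nu^n_0,f}$ has mean $\esp{f(\alpha^n/n)}\to\esp{f(\alpha)}$
and variance at most $(\sup f^2)/n$. By (F1), Lemma \ref{lem:lln},
\eqref{eq:norm} and (F2), $\bar\nu^n\Rightarrow\bar\nu^*$ in
$\D([0,\infty),\M)$, where $\bar\nu^*$ is the continuous path given by
\[
\cro{\bar\nu^*_t,f}=\esp{f(\alpha-t)}+\lambda\int_0^t\esp{f(\alpha-s)}ds .
\]
This is the limit stated at the end of \cite{DM}.

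\end{document}
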